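\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{rmks*}{Remarks}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\cM{\mathcal{M}}
\def\Sac{\Sigma_{\mathrm{ac}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Optimal Bounds on the Absolutely Continuous Spectrum of Jacobi Matrices
with a Given Value Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shamis and Sodin bounded the measure of the essential support $\Sac$ of the absolutely
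continuous spectrum of a Jacobi matrix, inside an interval, in terms of the distribution of
the diagonal entries lying away from that interval. We find the optimal bound of this kind,
up to an absolute factor. First, we prove a sharp $L^1(\Sac)$ inequality for the
characteristic polynomials of the blocks of the matrix, which implies a stronger form of the
Shamis--Sodin bound. Second, we prove matching upper and lower bounds on the largest possible
measure for every prescribed distribution. Their ratio tends to one as the distant entries
recede from the interval. Finally, we find the exact maximum of $|\Sac|$ for a given
oscillation of the diagonal.
\end{abstract}

\section{Introduction}

This paper is concerned with Jacobi matrices $J=J(a,b)$, acting on $\ell^2(\N)$ by
\[ (J\psi)(n)=a(n-1)\psi(n-1)+b(n)\psi(n)+a(n)\psi(n+1)~,\qquad \psi(0)=0~. \]
The real sequences $a,b$ are always bounded, and $\inf a>0$. We write
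\[ M=\sup_n a(n)~,\qquad A_n=\big[a(1)\cdots a(n)\big]^{1/n}~. \]
Let $\Sac=\Sac(J)$ be the set on which the absolutely continuous part of the spectral measure
of $\delta_1$ has positive density. It is defined up to a set of Lebesgue measure zero.

Deift and Simon \cite{DS} showed that $|\Sac|\le4$ for ergodic Schr\"odinger operators
($a\equiv1$); see also Last \cite{L}. Poltoratski and Remling \cite{PR} obtained
$|\Sac|\le4\liminf A_n$ for all Jacobi matrices. The diagonal entries were brought into the
estimate by Shamis and Sodin \cite{ShS}. Fix a non-empty open interval $I$, possibly
unbounded, and set
\[ d(j)=\dist(b(j),I)~. \]
Their main theorem states that, with $I_n=\{j\le n\mid d(j)<2M+A_n\}$,
\begin{equation}\label{eq:ss}
|\Sac\cap I|\le4\liminf_{n\to\infty}
\left[\frac{A_n^n}{\prod_{j\le n,\,j\notin I_n}(d(j)-2M)}\right]^{1/\#I_n},
\end{equation}
and that $|\Sac\cap I|=0$ if $\liminf\#I_n/n=0$.

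Some related estimates involve individual entries in place of averages. Remling \cite{R2}
proved that an interval contained in $\Sac$ has length at most $4\liminf a(n)$, and Kutsenko
\cite{Ku} proved that $|\Sac|\le4\min a(n)$ for periodic matrices. Further bounds in the
periodic case can be found in \cite{KK,H}. On the qualitative side, Simon and Spencer
\cite{SiS} showed that arbitrarily high or arbitrarily long barriers exclude absolutely
continuous spectrum.

Our aim is to find the best estimate that can be made from the information used in
(\ref{eq:ss}). We start with a sharp inequality for a single block. For $m<n$, let
$J_{(m,n)}$ be the block of $J$ with indices $m<j<n$, and let
\[ p_{m,n}(E)=\frac{\det(E-J_{(m,n)})}{a(m)\cdots a(n-1)}~, \]
where an empty determinant equals $1$.

\begin{thm}\label{thm:L1}
For every Jacobi matrix and every $q\ge1$,
\[ \limsup_{m\to\infty}\int_{\Sac}|p_{m,m+q}(E)|\,dE\le4~. \]
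For $J(1,0)$, equality holds for every $q$.
\end{thm}

The bounds of \cite{R2,Ku} just quoted correspond to $q=1$. Our interest is in $q\ge2$, where
the diagonal enters. One consequence is the following.

\begin{cor}\label{cor}
Let $I_n\subset\{1,\dots,n\}$ be any sets containing all $j\le n$ with $d(j)<2M$. If
$|\Sac\cap I|>0$, then $\liminf\#I_n/n>0$ and
\[ |\Sac\cap I|\le4\liminf_{n\to\infty}
\left[\frac{A_n^n}{\prod_{j\le n,\,j\notin I_n}\gamma(d(j))}\right]^{1/\#I_n},
\qquad\gamma(x)=\frac{x+\sqrt{x^2-4M^2}}2~. \]
\end{cor}

Since $\gamma(x)\ge x-M$, this implies (\ref{eq:ss}). It is still not optimal, because it
involves the average barrier, whereas $\Sac$ is limited by the worst one. To state the
optimal bound we need some definitions.

By scaling, we may assume that $a\le1$. Let $I\ne\R$, and fix a threshold $\tau\ge2$. Set
$d_\tau(j)=d(j)$ if $d(j)\ge\tau$. Otherwise set $d_\tau(j)=0$ and call $j$ a {\em well}. Let
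$\mu$ and $\nu$ be probability measures with compact supports in $(0,1]$ and in
$\{0\}\cup[\tau,\infty)$, respectively. Define
\[ S(\mu,\nu)=\sup|\Sac(J)\cap I|~, \]
where the supremum is over all Jacobi matrices with $a\le1$ such that, weakly,
\begin{equation}\label{eq:distr}
\frac1n\sum_{j=1}^n\delta_{a(j)}\to\mu~,\qquad\frac1n\sum_{j=1}^n\delta_{d_\tau(j)}\to\nu~.
\end{equation}

A {\em cell} of length $q\ge1$ is a list $w=(a_0,\dots,a_{q-1};d_0,\dots,d_{q-1})$ with
$0<a_j\le1$, $d_0=0$ and $d_1,\dots,d_{q-1}\ge\tau$. It describes a well together with the
barrier that follows it. The space of cells is the disjoint union over $q$ of these subsets
of $\R^{2q}$. Let $H_w$ be the symmetric tridiagonal matrix with diagonal
$d_1,\dots,d_{q-1}$ and off-diagonal $-a_1,\dots,-a_{q-2}$. Let
$v_\pm:\{0,\dots,q\}\to\R$ solve
\begin{equation}\label{eq:cell}
a_{j-1}v(j-1)+a_jv(j+1)=d_jv(j)~,\qquad0<j<q~,
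\end{equation}
with $v_-(0)=v_+(q)=1$ and $v_-(q)=v_+(0)=0$. We attach to $w$ two weights,
\[ K(w)=\frac{\det H_w}{a_0\cdots a_{q-1}}~,\qquad W(w)=K(w)\,\|v_-\|\,\|v_+\|~, \]
where the norms are Euclidean. A {\em packing} of $(\mu,\nu)$ is a finite positive measure
$\cP$ on the space of cells such that
\[ \int\sum_{j=0}^{q-1}\delta_{a_j}\,d\cP(w)=\mu~,\qquad
\int\sum_{j=0}^{q-1}\delta_{d_j}\,d\cP(w)=\nu~. \]
The relevant quantity is the weight of the heaviest cell in the most even packing:
\[ \Lambda_K=\inf_{\cP}\sup_{w\in\supp\cP}K(w)~,\qquad
\Lambda_W=\inf_{\cP}\sup_{w\in\supp\cP}W(w)~. \]
Both are $+\infty$ if there is no packing. Our main result is the following.

\begin{thm}\label{thm:main}
For all $I,\tau,\mu,\nu$ as above,
\begin{equation}\label{eq:mainW}
\min\Big(|I|,\frac1{5\Lambda_W}\Big)\le S(\mu,\nu)\le\min\Big(|I|,\frac{8\pi}{\Lambda_W}\Big)~.
\end{equation}
If $\supp\nu\subset\{0\}\cup[D,\infty)$ for some $D>2$, then also
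\begin{equation}\label{eq:mainK}
\min\Big(|I|,\frac{D^2-4}{D^2+4}\cdot\frac4{\Lambda_K}\Big)\le S(\mu,\nu)
\le\min\Big(|I|,\frac4{\Lambda_K}\Big)~.
\end{equation}
For $\mu=\delta_1$, the lower bounds hold already in the class $a\equiv1$.
\end{thm}

\begin{rmks*}\hfill
\begin{enumerate}
\item The upper bounds require (\ref{eq:distr}) only along a subsequence, so they apply to
every Jacobi matrix.
\item By (\ref{eq:mainW}), no estimate in terms of $\mu$ and $\nu$ can improve on ours by
more than an absolute factor. For Schr\"odinger operators the threshold in (\ref{eq:ss}) is
$\tau=3$, and then the two sides of (\ref{eq:mainK}) differ by a factor of at most $13/5$.
The factor tends to $1$ as $D\to\infty$, uniformly in $\mu$ and $\nu$.
\item As in (\ref{eq:ss}), the wells are only counted. We do not address the finer problem in
which the values of $b$ at the wells are prescribed too. Note that entries with $d(j)<2$ need
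not form a barrier: if $a\equiv1$ and $b$ is a constant at distance less than $2$ from $I$,
then $|\Sac\cap I|>0$.
\end{enumerate}
\end{rmks*}

For an example, take $\mu=\delta_1$ and $\nu=\rho\delta_0+(1-\rho)\delta_D$ with $0<\rho<1$.
A cell of length $q$ has $K=U_{q-1}(D/2)$, where $U_k$ is the Chebyshev polynomial of the
second kind. The mean length of the cells in any packing is $1/\rho$, and there is a packing
using only the lengths $\lfloor1/\rho\rfloor$ and $\lceil1/\rho\rceil$. Hence
\[ \Lambda_K=U_{\lceil1/\rho\rceil-1}(D/2)~,\qquad
S(\mu,\nu)=(4+o(1))\,D^{1-\lceil1/\rho\rceil}\quad(D\to\infty)~. \]
The bound (\ref{eq:ss}) is $4(D-2)^{1-1/\rho}$, which is of a larger order unless $1/\rho$ is
an integer. In particular, let $b$ be periodic, with $m$ entries $0$ and $\ell$ entries
$R\ge5$ in a period. The estimate $4(R-4)^{-\ell/m}$ given for this case in \cite{ShS}
improves to
\[ |\Sac(J(1,b))\cap(-2,2)|\le\frac4{U_{\lceil\ell/m\rceil}(R/2-1)}~. \]

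Our last result concerns the whole of $\Sac$. If only the spread of the diagonal entries is
given, the extremal problem can be solved exactly.

\begin{thm}\label{thm:osc}
Let $\omega=\limsup b(n)-\liminf b(n)$. Then
\[ |\Sac|\le\sqrt{16M^2+\omega^2}-\omega~. \]
Equality holds for $a\equiv M$ and $b(n)=(-1)^n\omega/2$.
\end{thm}

The proof of (\ref{eq:ss}) in \cite{ShS} rests on P\'olya's inequality for polynomials. Our
upper bounds rest instead on Remling's theorem on right limits \cite{R1}. The lower bounds
are obtained by slowly deforming periodic matrices into one another. Slow variation is a
known way to produce absolutely continuous spectrum; see Stolz \cite{St} and Breuer, Last and
Simon \cite{BLS}.

\section{Preliminaries}

We use standard facts on Weyl solutions, Herglotz functions and periodic Jacobi matrices, for
which we refer to \cite{T}.

\subsection{Reflectionless matrices}

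Let $J$ be a Jacobi matrix on $\ell^2(\Z)$. For $z\in\C_+$, let
$G(m,n;z)=(J-z)^{-1}(m,n)$, and let $\psi_\pm(\cdot,z)$ be the solutions of $J\psi=z\psi$
that are square summable at $\pm\infty$, with $\psi_\pm(0,z)=1$. All these functions have
finite boundary values almost everywhere on $\R$. The matrix $J$ is {\em reflectionless} on
a Borel set $\Sigma$ if
\[ \psi_-(\cdot,E+i0)=\overline{\psi_+(\cdot,E+i0)}\quad\text{for a.e.\ }E\in\Sigma~. \]
This is the usual condition $m_+=-\overline{m_-}$ on the Weyl functions.

A {\em right limit} of a half-line matrix $J(a,b)$ is a whole-line matrix whose coefficients
are pointwise limits of $(a(\cdot+m_i),b(\cdot+m_i))$, where $m_i\to\infty$. Every sequence
$m_i\to\infty$ has a subsequence along which such a limit exists. The next theorem builds on
work of Breimesser and Pearson.

\begin{thm*}[Remling {\cite[Theorem 1.4]{R1}}]
Every right limit of $J$ is reflectionless on $\Sac(J)$.
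\end{thm*}

The following consequence of the definition is standard; estimates similar to
(\ref{eq:bil}) appear in \cite{DS,LS}.

\begin{lemma}\label{lem:refl}
Let $J$ be reflectionless on $\Sigma$. For a.e.\ $E\in\Sigma$ there is a solution $\psi$ of
$J\psi=E\psi$ such that
\begin{equation}\label{eq:psi}
G(m,n;E+i0)=i\,\overline{\psi(m)}\psi(n)~,\qquad
p_{m,n}(E)=-2\im\big(\overline{\psi(m)}\psi(n)\big)
\end{equation}
for all $m\le n$, where $p_{m,m}=0$. If $\phi_\pm$ are real and finitely supported, and the
support of $\phi_-$ lies to the left of that of $\phi_+$, then
\begin{equation}\label{eq:bil}
\int_\Sigma\Big|\sum_{m<n}\phi_-(m)\phi_+(n)p_{m,n}(E)\Big|\,dE\le2\pi\|\phi_-\|\|\phi_+\|~.
\end{equation}
\end{lemma}

\begin{proof}
We have $G(m,n)=G(0,0)\psi_-(m)\psi_+(n)$ for $m\le n$, and
\[ 1/G(0,0)=a(j)\big(\psi_-(j)\psi_+(j+1)-\psi_-(j+1)\psi_+(j)\big) \]
for every $j$. At a.e.\ $E\in\Sigma$ this Wronskian is purely imaginary and non-zero. Thus
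$G(0,0)=ic^2$ with $c>0$, and $\psi=c\psi_+$ satisfies the first identity in (\ref{eq:psi}).
The Wronskian relation becomes $-2\im(\overline{\psi(j)}\psi(j+1))=1/a(j)$. The two sides of
the second identity therefore agree at $n=m$ and $n=m+1$. They satisfy the same recurrence in
$n$, so they are equal.

For real $\phi$, (\ref{eq:psi}) shows that the spectral measure of $\phi$ has density
$\pi^{-1}|\sum\phi(n)\psi(n)|^2$ on $\Sigma$. Hence
$\int_\Sigma|\sum\phi\psi|^2\,dE\le\pi\|\phi\|^2$. The integrand in (\ref{eq:bil}) is at most
$2|\sum\phi_-\psi|\,|\sum\phi_+\psi|$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Cells}

Fix a cell $w$ of length $q$, for any threshold $\tau\ge2$, and write $H=H_w$, $K=K(w)$. In
this subsection $\gamma$ is taken with $M=1$.

Write $H=H_0-B$, where $H_0\ge2$ is the diagonal part. Since $\|B\|<2$, the matrix $H$ is
positive definite. The series $H^{-1}=\sum_k(H_0^{-1}B)^kH_0^{-1}$ shows that the entries of
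$H^{-1}$ are positive, and that they decrease when the $d_j$ increase. The same is true of
$v_\pm(j)$ for $0<j<q$, since $v_-=a_0H^{-1}\delta_1$ and $v_+=a_{q-1}H^{-1}\delta_{q-1}$
there. By (\ref{eq:cell}), $2v_\pm(j)\le v_\pm(j-1)+v_\pm(j+1)$. So $v_\pm$ are convex, and
therefore
\begin{equation}\label{eq:convex}
\frac{v_+(j)}j\ \text{ is non-decreasing},\qquad\frac{v_-(j)}{q-j}\ \text{ is non-increasing}.
\end{equation}

Let $k_{m,n}=\det H_{(m,n)}/(a_m\cdots a_{n-1})$ for $0\le m<n\le q$, and $k_{m,m}=0$. As a
function of $n$, this is the solution of (\ref{eq:cell}) with $k_{m,m+1}=1/a_m$. In
particular, $v_+(n)=k_{0,n}/K$. Evaluating the Wronskian at $j=0$, we get
\begin{equation}\label{eq:wr}
a_j\big(v_-(j)v_+(j+1)-v_+(j)v_-(j+1)\big)=1/K~,\qquad0\le j<q~,
\end{equation}
and consequently
\begin{equation}\label{eq:k}
k_{m,n}=K\big(v_-(m)v_+(n)-v_+(m)v_-(n)\big)~.
\end{equation}

Part (i) of the next lemma is a case of Ostrowski's determinant inequality \cite{O}.

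\begin{lemma}\label{lem:cell}\hfill
\begin{enumerate}[(i)]
\item Suppose that $a(j)=a_j$ for $0\le j<q$ and $\dist(b(j),I)=d_j$ for $0<j<q$. Then there
are signs $\sigma_0,\dots,\sigma_{q-1}$ such that
\[ \sigma_m\sigma_{n-1}\,p_{m,n}(E)\ge k_{m,n}\qquad(0\le m<n\le q,\ E\in I)~. \]
In particular, $|p_{0,q}|\ge K$ on $I$.
\item $W(w)\ge K\ge q$, and $\det H\ge\prod_{0<j<q}\gamma(d_j)$.
\item If $d_1,\dots,d_{q-1}\ge D>2$, then $\sum_{0<j<q}v_\pm(j)^2\le1/(D^2-4)$.
\item Let $s>0$, and let $\tilde K$, $\tilde v_\pm$ belong to the cell obtained by adding $s$
to $d_1,\dots,d_{q-1}$. Then $\tilde v_\pm\le v_\pm$ and
$\tilde K\le K\exp\big(sK\langle v_-,v_+\rangle\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0<j<q$, the sign $\varepsilon_j$ of $E-b(j)$ is the same for all $E\in I$. Fix $m$,
and set
\[ R_n=\varepsilon_n\frac{\det(E-J_{(m,n+1)})}{\det(E-J_{(m,n)})}~,\qquad
r_n=\frac{\det H_{(m,n+1)}}{\det H_{(m,n)}}>0~. \]
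Then $R_{m+1}\ge d_{m+1}=r_{m+1}$, and
\[ R_n=|E-b(n)|-\varepsilon_n\varepsilon_{n-1}\frac{a_{n-1}^2}{R_{n-1}}~,\qquad
r_n=d_n-\frac{a_{n-1}^2}{r_{n-1}}~. \]
By induction, $R_n\ge r_n$. Multiply these inequalities, and take
$\sigma_j=\varepsilon_1\cdots\varepsilon_j$.

(ii) We have $\|v_\pm\|\ge1$, and $1/K=a_0v_+(1)\le1/q$ by (\ref{eq:convex}). The recurrence
for $r_n$ shows that $\det H$ is smallest when all $a_j=1$. In that case the leading minors
satisfy $Q_j=d_jQ_{j-1}-Q_{j-2}$, with $Q_0=1$ and $Q_{-1}=0$. Put $\gamma_j=\gamma(d_j)$, so
that $d_j=\gamma_j+1/\gamma_j$. Then
\[ Q_j^2-Q_{j-1}^2-\gamma_j^2\big(Q_{j-1}^2-Q_{j-2}^2\big)
=\frac{d_j}{\gamma_j}\big(Q_{j-1}-\gamma_jQ_{j-2}\big)^2\ge0~, \]
whence $Q_{q-1}^2\ge\prod\gamma_j^2$.

(iii) Let $r=1/\gamma(D)$ and $y(j)=r^j-v_-(j)$. Then $y(0),y(q)\ge0$, and
$d_jy(j)\ge a_{j-1}y(j-1)+a_jy(j+1)$ for $0<j<q$. As $H^{-1}$ has positive entries, $y\ge0$.
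So the sum for $v_-$ is at most
\[ \frac{r^2}{1-r^2}\le\frac{r^2}{(1-r^2)^2}=\frac1{D^2-4}~. \]
The case of $v_+$ is symmetric.

(iv) The first claim was noted above. By Cramer's rule and (\ref{eq:k}),
$H^{-1}(j,j)=k_{0,j}k_{j,q}/K=Kv_-(j)v_+(j)$. Now use
$\det(1+sH^{-1})\le\exp(s\tr H^{-1})$.
\end{proof}

\subsection{Transfer matrices}

For a solution of the eigenvalue equation at $E\in\R$, the matrix
\[ \frac1{a(n)}\begin{pmatrix}E-b(n)&-1\\a(n)^2&0\end{pmatrix}\in SL_2(\R) \]
sends $(\psi(n),a(n-1)\psi(n-1))$ to $(\psi(n+1),a(n)\psi(n))$. Let $\Phi_n(E)$ be the
product of the first $n$ of these matrices. If $\|\Phi_n(E)\|=\|\Phi_n(E)^{-1}\|$ is bounded
in $n$, then $\sum_{j\le n}|\psi(j)|^2$ is of exact order $n$ for every non-zero solution, so
no solution is subordinate. By the theorem of Khan and Pearson \cite{KP}, the set of energies
without a subordinate solution coincides with $\Sac$ up to a null set. Thus, up to a null set,
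\begin{equation}\label{eq:bdd}
\big\{E\ \big|\ \sup_n\|\Phi_n(E)\|<\infty\big\}\subset\Sac~.
\end{equation}

\section{Proof of Theorem~\ref{thm:L1}}

\begin{prop}\label{prop:L1}
If $J$ is reflectionless on $\Sigma$, then $\int_\Sigma|p_{m,n}(E)|\,dE\le4$ for all $m<n$.
\end{prop}

\begin{proof}
We construct a probability measure whose density on $\Sigma$ is $|p_{m,n}|/4$. For
$z\in\C_+$, let
\[ \cG(z)=\begin{pmatrix}G(m,m;z)&G(m,n;z)\\G(m,n;z)&G(n,n;z)\end{pmatrix}~,\qquad
\cM(z)=-\cG(z)^{-1}~. \]
Both matrices are symmetric and have positive definite imaginary part. Using principal square
roots, put
\[ h=\sqrt{\cM_{11}}\sqrt{\cM_{22}}~,\qquad g=\cM_{12}~. \]
The inequality $\sin^2\frac{\alpha+\beta}2\ge\sin\alpha\sin\beta$, applied to the arguments
of $\cM_{11}$ and $\cM_{22}$, gives
\[ \im h\ge\sqrt{\im\cM_{11}\,\im\cM_{22}}>|\im g|~. \]
Therefore
\[ F(z)=-\frac12\int_{-1}^1\frac{dt}{h(z)+tg(z)} \]
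is a Herglotz function. As $y\to\infty$, we have $h(iy)=iy+O(1)$ and $g(iy)=O(1)$, so
$-iyF(iy)\to1$. Hence $F$ is the Stieltjes transform of a probability measure, and
\begin{equation}\label{eq:mass}
\int_\R\im F(E+i0)\,dE\le\pi~.
\end{equation}

Take $E\in\Sigma$ such that (\ref{eq:psi}) holds and $p=p_{m,n}(E)\ne0$; this excludes a null
set. Let $\kappa=\overline{\psi(m)}\psi(n)$, so that $p=-2\im\kappa$. At $E+i0$,
\[ \cG_{12}=i\kappa~,\qquad\cG_{11}\cG_{22}=-|\kappa|^2~,\qquad
\det\cG=\kappa^2-|\kappa|^2=-i\kappa p~. \]
It follows that
\[ g=\frac{\cG_{12}}{\det\cG}=-\frac1p~,\qquad
h^2=\frac{\cG_{11}\cG_{22}}{(\det\cG)^2}=\frac{\bar\kappa}\kappa\cdot\frac1{p^2}~. \]
Since $\kappa$ is not real, neither is $h$. So $h$ lies on the open upper semicircle with
diameter $[-1/|p|,1/|p|]$. This diameter is seen from $h$ at a right angle, and therefore
\[ \im F(E+i0)=\frac{|p|}2\int_{-1/|p|}^{1/|p|}\frac{\im h}{|h-x|^2}\,dx=\frac\pi4\,|p|~. \]
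Substituting this in (\ref{eq:mass}) proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Choose $m_i\to\infty$ along which the upper limit is attained and the shifts of $J$ converge
to a right limit. The polynomials $p_{m_i,m_i+q}$ converge, uniformly on the bounded set
$\Sac$, to the polynomial $p_{0,q}$ of this right limit. Now apply Remling's theorem and
Proposition~\ref{prop:L1}.

For $J(1,0)$ we have $p_{m,m+q}(E)=U_{q-1}(E/2)$, and the integral equals
$2\int_0^\pi|\sin q\theta|\,d\theta=4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By scaling, let $M=1$. Put $s=|\Sac\cap I|>0$, and fix an integer $q_0>\max(1,4/s)$. If
$d(j)\ge2$ for all $m<j<m+q_0$, then Lemma~\ref{lem:cell}(i),(ii) gives
$\int_{\Sac}|p_{m,m+q_0}|\ge sq_0>4$. By Theorem~\ref{thm:L1}, this happens for only finitely
many $m$. Thus
\begin{equation}\label{eq:gaps}
\{j\mid d(j)<2\}\ \text{ is infinite and has bounded gaps}.
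\end{equation}
In particular, $\liminf\#I_n/n>0$.

Let $\epsilon>0$, and let $m<m'$ be consecutive elements of $I_n$. The differences $m'-m$ are
bounded. So, once $m$ exceeds a number independent of $n$, Theorem~\ref{thm:L1} and
Lemma~\ref{lem:cell}(i),(ii) give
\[ \frac s{4+\epsilon}\prod_{m<j<m'}\gamma(d(j))\le a(m)\cdots a(m'-1)~. \]
Multiply over all such pairs. Only boundedly many indices in $\{1,\dots,n\}$ are left out,
and all factors are bounded above and away from zero. Hence
\[ \Big(\frac s{4+\epsilon}\Big)^{\#I_n}\prod_{j\le n,\,j\notin I_n}\gamma(d(j))
\le C_\epsilon A_n^n~. \]
Take roots of order $\#I_n$, let $n\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The upper bounds}

Let $J$ satisfy $a\le1$ and (\ref{eq:distr}), possibly along a subsequence, and let
$s=|\Sac\cap I|>0$. The proof of (\ref{eq:gaps}) used only $a\le1$, so the wells
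$m_1<m_2<\cdots$ have bounded gaps. The pairs $(a(j),d_\tau(j))$ with $m_i\le j<m_{i+1}$ form
a cell $w_i$, and these cells lie in a compact set. Take a weak limit point of the measures
$n^{-1}\sum_{m_i\le n}\delta_{w_i}$ along the given subsequence. It is a packing of
$(\mu,\nu)$, and its support consists of limit points of $(w_i)$. It therefore suffices to
show that every such limit point $w$ satisfies
\[ sK(w)\le4~,\qquad sW(w)\le8\pi~. \]

There is a right limit of $J$ which satisfies the hypothesis of Lemma~\ref{lem:cell}(i) for
the cell $w$. It is reflectionless on $\Sac\cap I$, so the first inequality follows from
Proposition~\ref{prop:L1}.

For the second one, let $q$ be the length of $w$, and set
\[ \phi_-(m)=\sigma_mv_-(m)\quad(0\le m\le q/3)~,\qquad
\phi_+(n)=\sigma_{n-1}v_+(n)\quad(2q/3\le n\le q)~, \]
with $\phi_\pm=0$ elsewhere. Each of $v_\pm$ is monotone and has $q$ non-zero entries, of
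which we have kept at least the largest third. So $\|\phi_\pm\|^2\ge\|v_\pm\|^2/3$. For $m,n$
in these ranges, (\ref{eq:convex}) gives $v_+(m)\le v_+(n)/2$ and $v_-(n)\le v_-(m)/2$. By
(\ref{eq:k}), it follows that $k_{m,n}\ge\frac34K(w)v_-(m)v_+(n)$. Lemma~\ref{lem:cell}(i)
now yields
\[ \sum_{m<n}\phi_-(m)\phi_+(n)p_{m,n}(E)\ge\frac34K(w)\|\phi_-\|^2\|\phi_+\|^2~,
\qquad E\in I~. \]
Integrating over $\Sac\cap I$ and using (\ref{eq:bil}), we obtain
\[ 2\pi\ge\frac34\,sK(w)\|\phi_-\|\|\phi_+\|\ge\frac14\,sW(w)~, \]
as required.

\subsection{The lower bounds}

The matrix $J(a,-b)$ is unitarily equivalent to $-J(a,b)$. After a reflection and a
translation, we may therefore assume that $\sup I=0$. Let $s>0$ be smaller than the left-hand
side of (\ref{eq:mainW}) (case W), or smaller than that of (\ref{eq:mainK}) (case K). Then
$(-s,0)\subset I$. We shall construct a matrix satisfying (\ref{eq:distr}) for which
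$(-s,0)\subset\Sac$.

Choose a packing $\cP$ such that, on $X=\supp\cP$,
\begin{equation}\label{eq:small}
sW\le\frac15\quad\text{(case W)}~,\qquad
sK\le\frac4{1+8\epsilon}\quad\text{(case K)}~,
\end{equation}
where $\epsilon=1/(D^2-4)$. By Lemma~\ref{lem:cell}(ii), $s<4$ and the cells in $X$ have
bounded length. Their entries lie in $\supp\mu$ and $\supp\nu$, so $X$ is compact.

We describe periodic matrices through their ground states. For positive sequences $a\le1$ and
$u$ of period $L$, let
\begin{gather*}
b_{a,u}(j)=-s+\frac{a(j-1)u(j-1)+a(j)u(j+1)}{u(j)}~,\\
\Gamma(a,u)=\sum_{j=0}^{L-1}u(j)^2\,\sum_{j=0}^{L-1}\frac1{a(j)u(j)u(j+1)}~.
\end{gather*}
The pointwise powers $(a^t,u^t)$, $0\le t\le1$, connect $J(a,b_{a,u})$ to the constant matrix
$J(1,2-s)$. The next lemma says that no gap enters $(-s,0)$ along this path.

\begin{lemma}\label{lem:band}
Suppose that $s\Gamma(a,u)\le4$. Then for all $t\in[0,1]$ and $E\in(-s,0)$, the matrix
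$J(a^t,b_{a^t,u^t})$ satisfies $|\tr\Phi_L(E)|<2$.
\end{lemma}

\begin{proof}
All sums are over a period. Since $\sum u(j)^2\ge\sum a(j)u(j)u(j+1)$, the Cauchy--Schwarz
inequality gives $\Gamma(a,u)\ge L^2$. By H\"older's inequality,
\[ \Gamma(a^t,u^t)\le\Gamma(a,u)^tL^{2-2t}\le\Gamma(a,u)~. \]
So it is enough to treat $t=1$.

Conjugation by $(-1)^j$ replaces the matrix by $J^-=J(-a,b_{a,u})$ and preserves
$|\tr\Phi_L|$. For real $f$ with $f(j+L)=\pm f(j)$, the quadratic form of $J^-+s$ over a
period, evaluated at $uf$, equals
\[ \mathcal E(f)=\sum a(j)u(j)u(j+1)\big(f(j+1)-f(j)\big)^2~. \]
Hence the lowest periodic eigenvalue of $J^-$ is $-s$. If $f$ is antiperiodic, then
$2\max|f|\le\sum|f(j+1)-f(j)|$. By the Cauchy--Schwarz inequality,
$4\sum u^2f^2\le\Gamma(a,u)\,\mathcal E(f)$. So the lowest antiperiodic eigenvalue is at
least $-s+4/\Gamma(a,u)\ge0$. These two eigenvalues are the edges of the lowest band, and
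$|\tr\Phi_L|<2$ between them.
\end{proof}

Next we close each cell up into a periodic matrix.

\begin{lemma}\label{lem:close}
To each $w\in X$, of length $q$, one can assign a pair $(a,u)$, depending continuously on
$w$, with $s\Gamma(a,u)\le4$ and the following property. In case K the period is $q$, and the
values of $a$ and $d_\tau$ for $J(a,b_{a,u})$ over a period are the entries of $w$. In case W
the period is $2q$, and each entry of $w$ is taken twice.
\end{lemma}

\begin{proof}
In the notation of Lemma~\ref{lem:cell}(iv), let $a(j)=a_j$ for $0\le j<q$, and let
$u=\alpha_-\tilde v_-+\alpha_+\tilde v_+$ on $\{0,\dots,q\}$, with $\alpha_\pm>0$. Then
$b_{a,u}(j)=d_j$ for $0<j<q$, and this point is at distance $d_j$ from $I$. By (\ref{eq:wr}),
\[ \frac{\tilde v_+(j+1)}{u(j+1)}-\frac{\tilde v_+(j)}{u(j)}
=\frac{\alpha_-}{\tilde Ka_ju(j)u(j+1)}~. \]
Summing over $j$, we get
\begin{equation}\label{eq:res}
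\sum_{j=0}^{q-1}\frac1{a_ju(j)u(j+1)}=\frac{\tilde K}{\alpha_-\alpha_+}~.
\end{equation}
We now choose $\alpha_\pm$ and extend $a,u$ periodically, in such a way that $u$ has (weak)
local maxima at $0$ and $q$. Then $b_{a,u}\in(-s,2-s]$ at these two sites, so they are wells.

{\em Case K.} Take $\alpha_\pm=1$, and extend with period $q$. By convexity,
$u\le1=u(0)=u(q)$. Put $x=sK/4$, so that $x(1+4\epsilon)\le1-4\epsilon x$ by
(\ref{eq:small}). Lemma~\ref{lem:cell}(iii) gives $\sum_{j=0}^{q-1}u(j)^2\le1+4\epsilon$ and
$\langle v_-,v_+\rangle\le\epsilon$. By (\ref{eq:res}) and Lemma~\ref{lem:cell}(iv),
\[ \frac{s\Gamma}4\le x(1+4\epsilon)e^{4\epsilon x}\le(1-4\epsilon x)e^{4\epsilon x}\le1~. \]

{\em Case W.} Take $\alpha_\pm=1/\|\tilde v_\pm\|$. Extend by the reflection $u(2q-j)=u(j)$,
$a(2q-1-j)=a(j)$, and then with period $2q$. Let $Z=(1^2+\dots+q^2)^{1/2}$. By
(\ref{eq:convex}), $\tilde v_+(j)\ge j\tilde v_+(1)$ and $\tilde v_-(j)\le1-j/q$. Therefore
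\[ \alpha_+\tilde v_+(1)\le1/Z\le\alpha_-\big(1-\tilde v_-(1)\big)~, \]
which means that $u(1)\le u(0)$. Symmetrically, $u(q-1)\le u(q)$. Finally,
$\sum_{j=0}^qu(j)^2\le4$, so the sum of $u^2$ over a period is at most $8$. By
(\ref{eq:res}) and Lemma~\ref{lem:cell}(iv),
\[ s\Gamma\le16\,s\tilde K\|\tilde v_-\|\|\tilde v_+\|\le16\,sWe^{sW}
\le\tfrac{16}5e^{1/5}<4~.\qedhere \]
\end{proof}

\noindent{\bf The construction.} For $w\in X$ and $t\in[0,1]$, take the pair $(a,u)$ of
Lemma~\ref{lem:close}, with period $L$. Let $B_w(t)$ be the string of coefficients
\[ \big(a(j)^t,\,b_{a^t,u^t}(j)\big)~,\qquad0\le j<L~. \]
Choose cells $w_1,w_2,\ldots\in X$ equidistributed with respect to $\cP/\cP(X)$; almost every
sequence of independent samples will do. We write down the coefficients of $J$ in stages. At
stage $k$, with $B=B_{w_k}$ and $N=k^2$, we append
\[ B\Big(\frac1N\Big),B\Big(\frac2N\Big),\dots,B(1),\quad
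\underbrace{B(1),\dots,B(1)}_{k^3\text{ times}},\quad
B\Big(\frac{N-1}N\Big),\dots,B(0)~. \]
By compactness of $X$, the coefficients are bounded and $0<\inf a\le\sup a\le1$. If
$\mu=\delta_1$, then $a\equiv1$.

Stage $k$ has $O(k^3)$ sites, of which $O(k^2)$ lie outside its middle part. The first $k$
stages have at least $k^4/4$ sites. Thus only the middle parts of the completed stages matter
in (\ref{eq:distr}). Summation by parts shows that
\[ \sum_{i\le k}i^3\delta_{w_i}\Big/\sum_{i\le k}i^3\longrightarrow\cP/\cP(X)~. \]
Since $\cP$ is a packing, Lemma~\ref{lem:close} now gives (\ref{eq:distr}).

\vspace{2mm}\noindent{\bf Boundedness of the transfer matrices.} Fix $E\in(-s,0)$. Let
$T_w(t)\in SL_2(\R)$ be the transfer matrix across $B_w(t)$. It acts on $\C_+$ as a M\"obius
map, preserving the hyperbolic distance $\varrho$. By Lemma~\ref{lem:band} it is elliptic.
So it has a unique fixed point $\zeta_w(t)\in\C_+$, and its derivative $\lambda_w(t)$ at that
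point differs from $1$. The functions $T,\zeta,\lambda$ and all their $t$-derivatives are
continuous on the compact set $X\times[0,1]$. Hence the estimates below are uniform in $w$,
which we drop from the notation.

We use the usual first-order adiabatic correction. Set
\[ \eta=\frac{\lambda\zeta'}{\lambda-1}~,\qquad
z_i=\zeta\Big(\frac iN\Big)+\frac1N\,\eta\Big(\frac iN\Big)~. \]
For large $N$, the points $z_i$ lie in a fixed compact subset of $\C_+$. Since
$\lambda(\eta-\zeta')=\eta$, Taylor's formula at $t=i/N$ gives
\[ T(t)z_{i-1}=\zeta(t)+\frac{\lambda(t)\big(\eta(t)-\zeta'(t)\big)}N+O(N^{-2})
=z_i+O(N^{-2})~. \]
The maps are isometries, so these errors at most add up:
\[ \varrho\Big(T\Big(\frac iN\Big)\cdots T\Big(\frac1N\Big)\zeta(0),\
\zeta\Big(\frac iN\Big)\Big)\le\frac CN~,\qquad1\le i\le N~. \]
After enlarging $C$, this holds for all $N$. The same estimate holds for the reversed path
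$t\mapsto1-t$. The middle part of a stage fixes $\zeta(1)$, and so adds no error.

Finally, $T_w(0)$ is a power of the one-step transfer matrix of $J(1,2-s)$, which is elliptic
because $s<4$. Hence $\zeta_w(0)=\zeta_0$ does not depend on $w$, and consecutive stages
match. It follows that, at the end of any string $B_w(t)$, the point $\Phi_n(E)\zeta_0$ lies
within distance $2C\sum k^{-2}$ of $\zeta_w(t)$. These points stay in a compact subset of
$\C_+$, so the corresponding matrices $\Phi_n(E)$ are bounded. The strings have bounded
length, and therefore $\sup_n\|\Phi_n(E)\|<\infty$.

By (\ref{eq:bdd}), $|\Sac\cap I|\ge s$. This completes the proof of Theorem~\ref{thm:main}.
\qed

\section{Proof of Theorem~\ref{thm:osc}}

The next lemma comes from the trace formulas for the $\xi$ function; see Gesztesy and Simon
\cite{GS}, and \cite{T}.

\begin{lemma}\label{lem:xi}
If $J$ is reflectionless on $\Sigma$ and $a\le M$, then for every $x\in\R$
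\[ \int_\Sigma|E-x|\,dE\le4M^2+(b(0)-x)^2~. \]
\end{lemma}

\begin{proof}
By translation, let $x=0$. The Herglotz function $f(z)=-1/G(0,0;z)$ satisfies
\[ f(z)=z-b(0)-\frac{a(-1)^2+a(0)^2}z+O(z^{-2})~,\qquad z\to\infty~. \]
Let $\xi(E)=\pi^{-1}\arg f(E+i0)\in[0,1]$. The function
$\chi=\xi-\mathbf 1_{(-\infty,0)}$ has compact support, and the exponential representation
of $f$ reads
\[ \log\frac{f(z)}z=\int\frac{\chi(E)\,dE}{E-z}~. \]
Comparing the coefficients of $z^{-2}$, we find
\[ \int E\,\chi(E)\,dE=a(-1)^2+a(0)^2+\frac{b(0)^2}2~. \]
The integrand is non-negative. By (\ref{eq:psi}), $\xi=1/2$ a.e.\ on $\Sigma$, so there the
integrand equals $|E|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
Let $s=|\Sac|$, $b_+=\limsup b(n)$ and $b_-=\liminf b(n)$. There are right limits with
$b(0)=b_+$ and with $b(0)=b_-$, and both are reflectionless on $\Sac$. Apply
Lemma~\ref{lem:xi} to them with $x_\pm=b_\pm\pm s/2$, and add:
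\[ s(\omega+s)\le\int_{\Sac}\big(|E-x_+|+|E-x_-|\big)\,dE\le8M^2+\frac{s^2}2~. \]
Thus $(s+\omega)^2\le16M^2+\omega^2$, which is the asserted bound.

For $a\equiv M$ and $b(n)=(-1)^n\omega/2$, we have $\tr\Phi_2(E)=(E^2-\omega^2/4)/M^2-2$.
Hence
\[ \Sac=\Big\{E\ \Big|\ \omega/2\le|E|\le\sqrt{4M^2+\omega^2/4}\Big\}~, \]
and this set has measure $\sqrt{16M^2+\omega^2}-\omega$.
\end{proof}

\end{document}
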